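# Global Stability and New Fixed Points of Wilson Lines in General Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wilson line in $\mathcal N=4$ SYM whose representation has $\mathfrak m$ non-zero Dynkin labels carries $6\mathfrak m$ scalar couplings. The half-BPS line is known to be locally stable in this space. We show that at weak coupling it is globally stable, for every simple gauge algebra and every irreducible representation: it is the only stable fixed point, and it attracts almost every one-loop flow. There are also at least $\mathfrak m-1$ new non-supersymmetric conformal lines, and exponentially many for suitable representations. For $SU(N)$ we give the one-loop beta-function in closed form. In the planar limit we determine the leading beta-function near the half-BPS line at every 't Hooft coupling.

## Introduction

A heavy probe in a conformal gauge theory is not specified by its charge alone. Its worldline couples to the bulk scalars, these couplings run, and at long distances one sees the endpoint of a defect RG flow. In $\mathcal N=4$ SYM the basic example is the flow from the ordinary to the half-BPS Wilson line [2,3].

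Artico, Meneghelli, Savi and Treilis [1] recently showed that this flow lies in a much larger space. If the representation $\mathcal R$ has $\mathfrak m$ non-zero Dynkin labels, each scalar can be inserted in $\mathfrak m$ independent ways. They expressed the cubic beta-function near the half-BPS line through OPE coefficients of $B_1[2,0]^+$ multiplets, and deduced that this line is locally IR attractive. The coefficients were evaluated at leading order in $g_{YM}$, as colour traces. Far from the half-BPS line they solved one example, the $SU(3)$ adjoint at one loop, and found new fixed points.

Local stability does not say where a generic flow ends. Michel's uniqueness theorem for stable fixed points [4] fails for line defects, and models with several stable lines are known [5]. Indeed, the $SU(3)$ adjoint line has a second stable fixed point if only one scalar is coupled [1]. In this letter we establish the following, for every simple $\mathfrak g$ and every non-trivial irreducible $\mathcal R$.

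1. At weak coupling the half-BPS line is the only stable fixed point. At one loop it attracts an open set of initial couplings of full measure.
2. At weak coupling there are at least $\mathfrak m-1$ conformal lines besides the ordinary and half-BPS ones.
3. The cubic beta-function near the half-BPS line has no correction at next-to-leading order. For $SU(N)$ with a fixed Young diagram and $N\to\infty$ it has no correction at all, and is given by Eq. (16).

We take the one-loop beta-function and the superconformal results of [1] as input. To go beyond one loop in the first two statements we use perturbation theory in its usual sense, made precise below, and the defect $g$-theorem [6]. The planar result uses large-$N$ factorisation. Proofs are in the Supplemental Materials (SM).

## The couplings of the Wilson line in representation $\mathcal R$

Let $T_A$ be an orthonormal basis of $\mathfrak g$, with $[T_A,T_B]=if_{ABC}T_C$ and $f_{ACD}f_{BCD}=h\,\delta_{AB}$, where $h$ is the dual Coxeter number. Let $\mathcal M_1$ be the real space of Hermitian solutions $x_A\in\mathrm{End}(\mathcal R)$ of $[\rho(T_A),x_B]=if_{ABC}x_C$. It has dimension $\mathfrak m$ and contains $e_A=\rho(T_A)$. We study the lines
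$$
\mathcal W_\xi=\mathbb P\exp\int dt\,\big(iA_t+\xi^M_A\,\Phi^A_M\big),\qquad \xi^M\in\mathcal M_1,\quad M=1,\dots,6. \tag{1}
$$
The ordinary line is $\xi=0$. The half-BPS lines are $\xi^M=n^Me$ with $|n|=1$.

Writing $\tau=\mathrm{tr}_{\mathcal R}/\dim\mathcal R$, define
$$
\begin{gathered}
\mathsf g(x,y)=\tau(x_Ay_A),\qquad (x*y)_C=-\tfrac{2i}{h}f_{ABC}\,x_Ay_B,\\
\mathsf Q(x,y,z,u)=-\tfrac1h\,\tau\big([x_A,y_B][z_A,u_B]\big).
\end{gathered}\tag{2}
$$
With $\hat\lambda=g_{YM}^2h/4\pi^2$ and $\beta=\mu\,d\xi/d\mu$, the one-loop result of [1] reads
$$
\mathsf g(\beta^M,y)=-\frac{\hat\lambda}{2}\Big[\mathsf g(\xi^M,y)-\mathsf Q(\xi^N,\xi^N,\xi^M,y)\Big]+O(\hat\lambda^2). \tag{3}
$$
It holds for $\xi$ of order one.

### A canonical basis

The product $*$ is commutative and associative [7], and its unit is $e$. Since $\mathsf g$ is positive and invariant, there is a basis of idempotents,
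$$
p_a*p_b=\delta_{ab}\,p_a,\qquad \sum_{a=1}^{\mathfrak m}p_a=e,\qquad \mathsf g(p_a,p_b)=w_a\delta_{ab}. \tag{4}
$$
The weights $w_a$ are positive and sum to the quadratic Casimir $C_{\mathcal R}$.

Our key observation is that in this basis $\mathsf Q$ couples the components only in pairs. It is totally symmetric, and for $x=\sum_a x^ap_a$
$$
\mathsf Q(x,x,x,x)=\sum_aw_a(x^a)^4+\sum_{a<b}J_{ab}\,(x^a-x^b)^4,\qquad J_{ab}>0. \tag{5}
$$
This is proved in SM I. It follows from a five-point colour identity which has the form of the Hertling–Manin condition [8].

Expand $\xi^M=\sum_a\xi_a^Mp_a$, so that the couplings become $\mathfrak m$ vectors $\xi_a\in\mathbb R^6$. Put $r_a=|\xi_a|^2$ and $\xi_{ab}=\xi_a-\xi_b$. Then (3) becomes
$$
\beta_a=\frac{\hat\lambda}{2w_a}\frac{\partial V}{\partial\xi_a},\qquad 
V=\frac14\sum_aw_a(1-r_a)^2+\frac14\sum_{a<b}J_{ab}\,|\xi_{ab}|^4. \tag{6}
$$
This is a ferromagnet of $\mathfrak m$ soft spins. It has $V\ge0$, with equality exactly on the half-BPS lines.

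### Closed form for $\mathfrak{su}(N)$

Let the Young diagram have rows $\ell_1\ge\dots\ge\ell_N=0$, and define
$$
\varphi(u)=\prod_{i=1}^N\Big(1+\frac1{u-\ell_i+i-1}\Big). \tag{7}
$$
The equation $\varphi(u)=1$ has $\mathfrak m$ simple real roots $u_a$. In SM II we show that
$$
w_a=-\frac{N^2}{2\varphi'(u_a)},\qquad J_{ab}=\frac{2\,w_aw_b}{N\,(u_a-u_b)^2}. \tag{8}
$$
For the $SU(3)$ adjoint, $u_{1,2}=(-1\pm\sqrt5)/2$, $w_1=w_2=3/2$ and $J_{12}=3/10$. Setting $\xi_{1,2}=\mathbf x\pm\frac{\sqrt5}3\mathbf y$ reproduces the beta-functions found for this example in [1].

Let $c_a$ and $\bar c_j$ be the contents (column minus row) of the $\mathfrak m$ removable and $\mathfrak m+1$ addable boxes. The product (7) telescopes to $(u+N)G(u)$, where $G(u)=\prod_a(u-c_a)/\prod_j(u-\bar c_j)$. For a fixed diagram with $k$ boxes and $N\to\infty$, it follows that
$$
u_a\to c_a,\qquad \frac{2w_a}N\to\omega_a:=-\frac1{G'(c_a)},\qquad \sum_a\omega_a=k. \tag{9}
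$$

## Global stability of the $\frac12$-BPS line

The one-loop fixed points solve
$$
w_a(1-r_a)\,\xi_a=\sum_bJ_{ab}\,|\xi_{ab}|^2\,\xi_{ab}. \tag{10}
$$
At a site with maximal $r_a$, the right-hand side has non-negative scalar product with $\xi_a$. Hence every fixed point has $r_a\le1$ for all $a$.

We cannot list the solutions of (10) in general, but we can find an instability of each non-BPS one. Consider the six variations $\eta^{(M)}_a=\hat e_M-\xi_a^M\xi_a$, where the $\hat e_M$ are the coordinate unit vectors of $\mathbb R^6$. On the unit sphere these are conformal Killing vectors. Averaging over them is the method of Lawson–Simons and Leung [9], which has also been applied on graphs [10].

In SM III we show that at any fixed point the Hessian $H$ of $V$ obeys
$$
\sum_{M=1}^6H\big(\eta^{(M)}\big)=-\sum_aw_a(1-r_a)(6-4r_a-r_a^2)-\sum_{a<b}J_{ab}|\xi_{ab}|^6. \tag{11}
$$
Every term is non-positive, and all of them vanish only on the half-BPS lines. Every other fixed point therefore has a relevant operator. Quantitatively, its lowest scaling dimension satisfies
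$$
\Delta\le1-\frac{\hat\lambda\,V}{3C_{\mathcal R}}+O(\hat\lambda^2). \tag{12}
$$

It follows that all one-loop trajectories end on a half-BPS line, except for a closed set of measure zero. In particular this is the fate of a generic deformation of the ordinary line.

To go beyond one loop, we assume that $\beta/\hat\lambda$ is a smooth, $SO(6)$-covariant function of $(\xi,\hat\lambda)$ for small $\hat\lambda$ and bounded $\xi$. Fix any bounded region of couplings. In SM IV we show that, for small enough $\hat\lambda$, every fixed point in this region is either half-BPS or has a relevant operator.

## New conformal line defects

The subspace $\xi_a\parallel\hat e_6$ is preserved by the flow at any coupling, by $SO(5)$ symmetry. It is a copy of $\mathbb R^{\mathfrak m}$, and $\xi\to-\xi$ is an $SO(6)$ rotation. Removing the origin and dividing by this sign leaves a space homotopy equivalent to $\mathbb{RP}^{\mathfrak m-1}$.

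The defect entropy decreases strictly along the flow [6], so Lusternik–Schnirelmann theory applies. Under the same smoothness assumption, it gives at least $\mathfrak m$ fixed points at small coupling (SM V). If there are finitely many, at least $\mathfrak m$ of them have different entropies. No non-degeneracy assumption is needed.

Only one of these is the half-BPS line, so **there are at least $\mathfrak m-1$ new conformal lines**. Each has a relevant operator, which unitarity forbids on a half-BPS line. Since the supercharges come in irreducible eight-dimensional representations of $SO(3)\times SO(5)$, the new lines preserve no supersymmetry.

The number can be much larger. Suppose that
$$
\epsilon:=\max_a\sum_{b\ne a}\frac{J_{ab}}{w_a}\le\frac1{36}.
$$
Then the $SO(5)$-invariant subspace contains exactly $3^{\mathfrak m}$ one-loop fixed points, the largest number of isolated solutions that $\mathfrak m$ cubic equations can have. All are non-degenerate in this subspace, so they extend to all orders in $\hat\lambda$. They give $(3^{\mathfrak m}-3)/2$ new lines up to rotations.

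This happens for every $\mathfrak m$. For the diagram with rows $\mathfrak mL,\dots,2L,L$, Eqs. (8) and (9) give
$$
\lim_{N\to\infty}\epsilon\le\frac{k}{(L+1)^2}<\frac{\mathfrak m(\mathfrak m+1)}{2L}.
$$
It is therefore enough to take $L\ge18\,\mathfrak m(\mathfrak m+1)$ and $N$ large.

## Exact result for the planar beta-function

We now return to the neighbourhood of the half-BPS line. Deform it by the protected operators of dimension one, normalised to have two-point function $\mathsf g$, with couplings $\zeta^I\in\mathcal M_1$, $I=1,\dots,5$. The main result of [1] is that, at any $g_{YM}$,
$$
\mathsf g(\beta^I,y)=2\,C_+^2(\zeta^J,\zeta^J;\zeta^I,y)+O(\zeta^5),\qquad C_+^2(e,\cdot\,;\cdot,\cdot)=0. \tag{13}
$$
Here $C^2_+$ is the sum of products of OPE coefficients of $B_1[2,0]^+$ multiplets. Its leading weak-coupling value [1] is, in our notation,
$$
C_+^{2\,(0)}(x,y;z,u)=\tfrac h4\big[\mathsf Q(x,y,z,u)-\mathsf g(x*y,z*u)\big]. \tag{14}
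$$

By (5), this is the totally symmetric tensor with quartic form $\frac h4\sum_{a<b}J_{ab}(x^a-x^b)^4$. Each pair $a<b$ thus contributes one multiplet. The strict inequality $J_{ab}>0$ proves directly, for every $\mathfrak g$, the non-degeneracy that [1] infers from operator counting.

In the basis (4), the one-loop correction to the four-point function vanishes unless all four labels agree. Combined with the selection rule in (13), this implies that $C^2_+$ has no term of order $\hat\lambda$ (SM VI). For any $\mathfrak g$ and $\mathcal R$ we therefore have
$$
\beta_a=\frac h{2w_a}\sum_bJ_{ab}\,|\zeta_{ab}|^2\zeta_{ab}+O(\hat\lambda^2\zeta^3)+O(\zeta^5). \tag{15}
$$

In the planar limit the same mechanism works at all couplings. A line with $k$ boxes then consists of $k$ fundamental lines, tied together only by the permutation group. This picture is familiar from line indices [11]. The coupling enters the four-point function only when all four insertions lie on one strand, and that term drops out of $C_+^2$ (SM VI). With $\hat\zeta=\sqrt{N/2}\,\zeta$, we obtain **for every fixed Young diagram and every 't Hooft coupling**
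$$
\boxed{\;\mu\frac{d\hat\zeta_a}{d\mu}=\sum_{b\ne a}\frac{\omega_b}{(c_a-c_b)^2}\,|\hat\zeta_a-\hat\zeta_b|^2\,(\hat\zeta_a-\hat\zeta_b)+O(\hat\zeta^5).\;}\tag{16}
$$

In particular, the planar $C^2_+$ is totally symmetric and non-degenerate at all couplings. It was shown in [1] that these two properties make neighbouring trajectories approach one another, and they were verified there at leading order. In the planar theory this stronger form of stability holds all the way to strong coupling.

## Discussion

The local stability found in [1] is part of a global statement. At weak coupling a Wilson line with exotic couplings has other conformal phases, but all of them require fine tuning.

The number of scalars matters. With $n$ scalars, the $6$ in (11) is replaced by $n$, and the argument works for $n\ge5$. For $n=1$ the conclusion is false, as the $SU(3)$ adjoint shows.

Several questions remain open. We have not determined $C_+^2$ at finite rank beyond next-to-leading order. Our global results hold at weak coupling for fixed $\mathcal R$, and are not uniform in the size of the representation. Finally, (16) associates one dimension-one multiplet with each corner of the diagram and one $B_1[2,0]^+$ multiplet with each pair of corners. It would be interesting to recover this structure from the D-branes that describe large diagrams.

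---

# Supplemental Materials

## I: Colour factors

**Commutativity.** The facts in this paragraph and the next are known [1,7,12]. We include short proofs.

Let $|\Lambda\rangle$ be the highest-weight vector. The projector $|\Lambda\rangle\langle\Lambda|$ generates $\mathrm{End}(\mathcal R)$ under commutators with $\rho(\mathfrak g)$, as one sees by applying first lowering and then raising operators. An equivariant map into $\mathrm{End}(\mathcal R)$ therefore vanishes if its expectation value in $|\Lambda\rangle$ does. Only arguments of weight zero need to be checked.

Choose a basis of $\mathcal R$ in which $\rho(X)^T=\rho(X^t)$, where $H^t=H$ on the Cartan subalgebra and $E_\alpha^t=E_{-\alpha}$. Write $x(X)=x_AX_A$. The map $X\mapsto x(X^t)^T$ is equivariant and has the same expectation value as $x$, so it equals $x$. Hence $\langle\Lambda|x(E_\alpha)y(E_{-\alpha})|\Lambda\rangle$ is symmetric in $x$ and $y$.

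Now consider $\Theta(X,Y)=x(X)y(Y)-y(X)x(Y)$. Its expectation value vanishes on $(E_\alpha,E_{-\alpha})$. It is antisymmetric on $(H,H')$, because $|\Lambda\rangle$ is an eigenvector of $x(H)$ and $y(H)$. The symmetric part of $\Theta$ therefore vanishes. So does $f_{ABC}\Theta(T_A,T_B)$, whose Cartan components involve only the pairs $(E_\alpha,E_{-\alpha})$. These two statements read
$$
[x_A,y_B]=[y_A,x_B],\qquad x*y=y*x. \tag{S1}
$$
It follows that $[x_A,y_B]$ is antisymmetric in $A,B$, that $(x*y)_C=-\frac ihf_{ABC}[x_A,y_B]$ is Hermitian, and that $e*y=y$.

**The quartic tensor.** Schur's lemma gives $x_Ay_A=\mathsf g(x,y)\mathbb 1$. Set $\mathsf b(x,y,z,u)=\tau(x_Ay_Bz_Au_B)$ and
$$
\mathsf S(x,y,z,u):=\mathsf b(x,y,z,u)-\mathsf g(x,z)\,\mathsf g(y,u)=\tau\big([x_A,y_B]z_Au_B\big).
$$
The first form is cyclic, and the second is symmetric in $x,y$ by (S1). So $\mathsf S$ is totally symmetric, and $\mathsf Q=-2\mathsf S/h$. Using $[e_A,z_B]=if_{ABC}z_C$ we also find
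$$
\mathsf Q(x,y,z,e)=\mathsf g(x*y,z), \tag{S2}
$$
so the right-hand side is totally symmetric.

**A five-point identity.** Consider
$$
\Gamma=-\tfrac{2i}h f_{ABC}\,\tau\big(x_A[y_B,z_D]\,u_Cv_D\big)=\mathsf b(x*y,z,u,v)-\mathsf b(x,z,y*u,v).
$$
We may replace $\mathsf b$ by $\mathsf S$ on the right, because $\mathsf g(x*y,u)=\mathsf g(x,y*u)$. By (S1), $\Gamma$ is symmetric under $y\leftrightarrow z$. Therefore
$$
\mathsf Q(x*y,z,u,v)+\mathsf Q(x,y,z*u,v)=\mathsf Q(x*z,y,u,v)+\mathsf Q(x,z,y*u,v). \tag{S3}
$$

Setting $v=e$ gives $\mathsf g(x*y,z*u)=\mathsf g(x*z,y*u)$, which is associativity. The multiplication operators thus commute and are self-adjoint, so they have a common orthogonal eigenbasis. The product of two different basis vectors is proportional to both, and hence zero. The square of a basis vector $x$ is non-zero, since $\mathsf g(x*x,e)=\mathsf g(x,x)$. Rescaling gives (4).

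**Proof of (5).** In (S3) take $x=y=p_a$, $z=p_b$ and $u=p_c$, with $a,b,c$ distinct. Only the first term survives, so $\mathsf Q_{abcd}=0$ whenever three of the labels are distinct.

For $a\ne b$ define $J_{ab}=\mathsf Q_{abab}$. By (S2), $\sum_d\mathsf Q_{abcd}$ equals $w_a$ if $a=b=c$ and vanishes otherwise. This fixes the remaining components,
$$
\mathsf Q_{aaab}=-J_{ab},\qquad \mathsf Q_{aaaa}=w_a+\sum_{b\ne a}J_{ab},
$$
which are those of (5).

**Strict positivity.** By (2), $hJ_{ab}$ is the sum of the squared norms of the commutators $[p_{a,A},p_{b,B}]$. Suppose that they all vanish. Let $\mathcal A$ be the unital algebra generated by the Hermitian matrices $p_{a,A}$.

The gauge group acts on $\mathcal A$ by conjugation. Being connected, it fixes each minimal central projection, which is then the identity by Schur's lemma. So $\mathcal A$ is a full matrix algebra: $\mathcal R=\mathcal R_1\otimes\mathcal R_2$ and $\mathcal A=\mathrm{End}(\mathcal R_1)\otimes1$.

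All derivations of $\mathcal A$ are inner, so $\rho(T_A)=t_A\otimes1+1\otimes t_A'$ for two representations $t,t'$ of $\mathfrak g$. Both are non-trivial, since $p_a$ lies in $\mathcal A$ and $p_b$ in its commutant. As $\mathfrak g$ is simple, both are faithful. Then $t_A\otimes t'_A$ is non-zero, traceless and commutes with $\rho$. This contradicts Schur's lemma, and so $J_{ab}>0$.

## II: Specialisation to $\mathfrak{su}(N)$

On $\mathbb C^N\otimes\mathcal R$ consider $\Omega=\sum_{ij}E_{ij}\otimes\rho(E_{ji})$, with $E_{ij}$ the generators of $\mathfrak{gl}(N)$, and its resolvent $K(u)=(u-\Omega)^{-1}$. On the component with a box added to row $i$, $\Omega$ equals $\ell_i-i+1$. The partial trace of $K$ is a scalar, and Weyl's dimension formula gives its residues. The result is the Perelomov–Popov formula [13],
$$
\mathrm{tr}_NK(u)=\varphi(u)-1.
$$
This function has $\mathfrak m+1$ poles with positive residues. It therefore has $\mathfrak m$ simple real zeros $u_a$, one between each pair of neighbouring poles.

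At these zeros $K$ is traceless, so $K(u_a)=2T_A\otimes x^{(a)}_A$ with $x^{(a)}\in\mathcal M_1$ and $\mathrm{tr}_NT_AT_B=\frac12\delta_{AB}$. The resolvent identity and $\Omega K=uK-1$ give
$$
\mathsf g(x^{(a)},x^{(b)})=-\tfrac12\varphi'(u_a)\,\delta_{ab},\qquad \mathsf g(e,x^{(a)})=-\tfrac N2. \tag{S4}
$$

Take two copies of $\mathbb C^N$, exchanged by $P$. Invariance gives $[\Omega_1,P+\Omega_2]=0$. This is equivalent to the Yangian relation [14]
$$
(u-v)\,[K_1(u),K_2(v)]=\big(K_1(u)K_2(v)-K_1(v)K_2(u)\big)P. \tag{S5}
$$
Set $u=u_a$, $v=u_b$ with $a\neq b$, and write $x=x^{(a)}$, $y=x^{(b)}$.

First multiply (S5) by $P$ and trace over the second copy. The right-hand side vanishes. The left-hand side is proportional to $T_AT_B\otimes[x_A,y_B]$, and hence to $T_C\otimes(x*y)_C$. So the $\mathfrak m$ non-zero elements $x^{(a)}$ have vanishing mutual products, and each is a multiple of one of the $p_a$. Then $w_a=\mathsf g(e,x^{(a)})^2/\mathsf g(x^{(a)},x^{(a)})$, which by (S4) is the first formula in (8).

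Next take the squared Hilbert–Schmidt norm of (S5). Using $x_Ay_A=0$, we get
$$
4N(u_a-u_b)^2\,\mathsf Q(x,y,x,y)=4\,\tau\big((x_Ay_B-y_Ax_B)(y_Bx_A-x_By_A)\big)=8\,\mathsf g(x,x)\,\mathsf g(y,y).
$$
This is the second formula in (8).

## III: Global stability at one loop

**Proof of (11).** With $\eta_{ab}=\eta_a-\eta_b$, the Hessian of $V$ is
$$
H(\eta)=\sum_aw_a\big[2(\xi_a\cdot\eta_a)^2-(1-r_a)|\eta_a|^2\big]+\sum_{a<b}J_{ab}\big[|\xi_{ab}|^2|\eta_{ab}|^2+2(\xi_{ab}\cdot\eta_{ab})^2\big].
$$
On a site,
$$
\sum_M|\eta_a^{(M)}|^2=6-2r_a+r_a^2,\qquad \sum_M(\xi_a\cdot\eta_a^{(M)})^2=r_a(1-r_a)^2.
$$
The site therefore contributes $-w_a(1-r_a)(6-4r_a+3r_a^2)$.

On a link write $d=\xi_a-\xi_b$ and $q=\xi_a+\xi_b$, so that $\eta^{(M)}_{ab}=-\frac12(d^Mq+q^Md)$. Then
$$
\sum_M|\eta^{(M)}_{ab}|^2=\tfrac12\big(|d|^2|q|^2+(d\cdot q)^2\big),\qquad
\sum_M(d\cdot\eta^{(M)}_{ab})^2=\tfrac14|d|^2\big(|d|^2|q|^2+3(d\cdot q)^2\big).
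$$
Since $d\cdot q=r_a-r_b$ and $|q|^2=2(r_a+r_b)-|d|^2$, the link contributes
$$
2J_{ab}|d|^2\big[(r_a+r_b)|d|^2+(r_a-r_b)^2\big]-J_{ab}|d|^6. \tag{S6}
$$

Now contract (10) with $4r_a\xi_a$ and sum over $a$. Using $4d\cdot(r_a\xi_a-r_b\xi_b)=2(r_a+r_b)|d|^2+2(r_a-r_b)^2$, we find that the first terms in (S6) add up to $4\sum_aw_a(1-r_a)r_a^2$. Adding the site contributions gives (11).

**Proof of (12).** Contracting (10) with $\xi_a$ gives $\sum_{a<b} J_{ab}|\xi_{ab}|^4=\sum_a w_ar_a(1-r_a)$. Hence $4V=\sum_aw_a(1-r_a)$ at a fixed point. Since $6-4r_a-r_a^2\ge1$, the sum (11) is at most $-4V$. Moreover $\sum_{M,a}w_a|\eta_a^{(M)}|^2\le6C_{\mathcal R}$.

The lowest eigenvalue of $H$ in the metric $w_a$ is therefore at most $-2V/(3C_{\mathcal R})$. Multiplying by $\hat\lambda/2$ gives the bound on $\Delta-1$.

**Convergence.** $V$ is a polynomial that grows at infinity, so every IR trajectory is bounded. By Łojasiewicz's theorem, a bounded trajectory of an analytic gradient flow converges to a single fixed point [15].

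Consider a fixed point at which $H$ has a negative eigenvalue. By the centre-stable manifold theorem [15], it has a neighbourhood such that the trajectories which never leave it lie in a submanifold of positive codimension. Countably many of these neighbourhoods cover all non-BPS fixed points. A trajectory converging to such a point lies on one of the submanifolds at some integer time. Flow maps are local diffeomorphisms, so the corresponding initial conditions have measure zero.

Finally, a polynomial has finitely many critical values. Let $V_1$ be the smallest positive one. The basin of the half-BPS lines consists of the trajectories that enter $\{V<V_1\}$, and so it is open.

## IV: Beyond one loop

Write $\beta=\hat\lambda B(\xi,\hat\lambda)$ with $B$ smooth. We first show that a fixed neighbourhood of the half-BPS lines contains no other fixed point at small $\hat\lambda$.

Use $SO(6)$ to write $\xi_a=(v_a,\sigma_a)$, with $v_a\in\mathbb R^5$, $\sum_aw_av_a=0$ and $\sigma_a$ close to $1$. At $v=0$, $\sigma_a=1$, $\hat\lambda=0$ we have $\partial B^6_a/\partial\sigma_b=\delta_{ab}$. So the equations $B_a^6=0$ have a unique smooth solution $\sigma(v,\hat\lambda)$ nearby. It is $SO(5)$ invariant, and at $v=0$ it describes the half-BPS line.

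Substitute it into the other five components of $B$, and call the result $b_a(v,\hat\lambda)$. The term linear in $v$ vanishes, because the $5\mathfrak m$ transverse operators have protected dimension one [1]. A quadratic term is forbidden by $SO(5)$. Hence
$$
\sum_aw_a\,v_a\cdot b_a=\mathcal P_{\hat\lambda}(v)+O(|v|^5),
$$
uniformly in small $\hat\lambda$, where $\mathcal P_{\hat\lambda}$ is a quartic form that depends continuously on $\hat\lambda$.

At $\hat\lambda=0$ the sixth component of (10) gives $1-r_a=O(|v|^4)$, and so $\mathcal P_0=\frac12\sum_{a<b}J_{ab}|v_a-v_b|^4$. This is positive definite on $\sum_aw_av_a=0$, and it remains so for small $\hat\lambda$. Thus $b\ne0$ for small $v\ne0$, as claimed.

Outside this neighbourhood, suppose there were a bounded sequence of fixed points with $\hat\lambda\to0$ and no relevant operator. A subsequence would converge to a non-BPS one-loop fixed point. There $\partial B$ has a strictly negative eigenvalue by (11), which contradicts the continuity of the spectrum.

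## V: Counting fixed points

**The lower bound.** On the $SO(5)$-invariant subspace put $\|\xi\|^2=\sum_aw_a\xi_a^2$. Along the one-loop IR flow, $\|\xi\|^2$ changes at a rate proportional to $\|\xi\|^2-\mathsf Q(\xi,\xi,\xi,\xi)$. This is positive near the origin. It is negative for $\|\xi\|^2>C_{\mathcal R}$, since $\mathsf Q(\xi,\xi,\xi,\xi)\ge\|\xi\|^4/C_{\mathcal R}$.

So the flow strictly enters the shell $\delta\le\|\xi\|^2\le2C_{\mathcal R}$ for small $\delta$, and this stays true for small $\hat\lambda$. Let $\mathcal X$ be the shell modulo $\xi\to-\xi$. It is homotopy equivalent to $\mathbb{RP}^{\mathfrak m-1}$. Its category, the least number of open sets contractible in $\mathcal X$ that cover it, is therefore $\mathfrak m$ [16].

The defect entropy $s$ is a continuous function on $\mathcal X$ that decreases strictly away from fixed points [6]. At one loop we can use $V$ instead. Suppose there are finitely many fixed points. Those with $s=c$ have a neighbourhood $U$, possibly empty, that is contractible in $\mathcal X$. By compactness, the time-one flow maps $\{s\le c+\delta'\}\setminus U$ into $\{s\le c-\delta'\}$ for small $\delta'$.

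The category of $\{s\le c\}$ in $\mathcal X$ can thus grow only at the entropy of a fixed point, and then by at most one. It grows from $0$ to $\mathfrak m$, so there are at least $\mathfrak m$ such values. By SM IV, only one point of $\mathcal X$ is half-BPS.

**The maximal count.** On the same subspace the one-loop fixed points are the zeros of
$$
F_a=\xi_a(1-\xi_a^2)-\sum_b\frac{J_{ab}}{w_a}\,\xi_{ab}^3,
$$
and they lie in $[-1,1]^{\mathfrak m}$. For $\epsilon\le1/36$ the sum is at most $2/9$ in modulus. On the other hand, $|\xi_a(1-\xi_a^2)|\ge15/64>2/9$ for $\frac14\le|\xi_a|\le\frac34$. So each $\xi_a$ lies in $[-1,-\frac34]$, $[-\frac14,\frac14]$ or $[\frac34,1]$, which leaves $3^{\mathfrak m}$ boxes.

In each box $F_a$ has opposite signs, in the weak sense, on the two faces normal to $\xi_a$. The Poincaré–Miranda theorem then gives a zero.

Within a box, $1-3\xi_a^2$ has a fixed sign and modulus at least $11/16$. The link terms contribute at most $24\epsilon\le2/3$ to the absolute sum of any row of the Jacobian. The Jacobian is thus strictly diagonally dominant, and so is its average along any segment in the box. The zero is therefore unique and non-degenerate.

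## VI: The tensor $C^2_+$ beyond leading order

The four-point function of the protected operators is encoded in a constant $\mathbb F_{abcd}$ and a function $f_{abcd}(\chi)$ of the cross-ratio. At non-zero coupling [1],
$$
f_{abcd}=\mathsf g_{ab}\mathsf g_{cd}\,\chi+\tfrac12\chi^2\Big(\mathsf g_{ab}\mathsf g_{cd}-\mathbb F_{abcd}-2\big(C^2_{B_1[2,0]}\big)_{abcd}\Big)+o(\chi^2), \tag{S7}
$$
and $C_+^2$ is the part of $C^2_{B_1[2,0]}$ symmetric in $a,b$. In any basis that sums to $e$, the selection rule in (13) gives $(C^2_+)_{aa,cd}=-\sum_{b\ne a}(C^2_+)_{ab,cd}$, and likewise for the second pair. It is therefore enough to find the components with $a\ne b$ and $c\ne d$.

**Next-to-leading order.** We use the operators of the one-loop computation in [1], in the basis (4). The corrections of order $\hat\lambda$ to $\mathbb F$ and $f$ found there are both proportional to $\mathsf g(p_a*p_b,p_c*p_d)$. They vanish for $a\ne b$.

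Before using (S7) in perturbation theory, we must control the $\mathfrak m$ long multiplets with $\Delta=1+\hat\lambda+\dots$. Each contributes $-C_{ab\mathcal O}C_{cd\mathcal O}\,\chi^{\Delta+1}/(\Delta-1)$ at small $\chi$, which could mimic the $\chi^2$ term.

A normalised three-point function of scalars is odd in $g_{YM}$, so $C_{ab\mathcal O}$ is $\hat\lambda^{1/2}$ times a power series in $\hat\lambda$. Its leading coefficient is linear in $p_a*p_b$ [1], and vanishes for $a\ne b$. For $a\neq b$ and $c\ne d$ the long multiplets therefore contribute only at order $\hat\lambda^3/\hat\lambda=\hat\lambda^2$. All other long multiplets start at $\chi^3$. Hence (S7) holds through order $\hat\lambda$ for these components, and $C_+^2$ has no correction at that order. This proves (15).

**The planar limit.** Let $\mathcal S$ be the irreducible representation of $S_k$ with the same diagram as $\mathcal R$, so that $\mathcal R\otimes\mathcal S\subset(\mathbb C^N)^{\otimes k}$. The line in $(\mathbb C^N)^{\otimes k}$ consists of $k$ coincident fundamental strands, and permutations commute with it.

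For a strand $j$ and a removable box $a$, let $\Pi^j_a\in\mathbb C[S_k]$ be the central idempotent of the stabiliser of $j$ associated with the diagram with $a$ removed. By the branching rule, for fixed $j$ these act on $\mathcal S$ as non-zero orthogonal projectors that sum to one. Define
$$
q_a(X)=\sum_{j=1}^kX_j\,\Pi_a^j,
$$
where $X_j$ acts on strand $j$. These operators commute with $S_k$. They therefore define elements of $\mathcal M_1$, with $\sum_aq_a=e$.

In a correlator, move each $\Pi$ to the right through the later insertions $q$, with which it commutes. This leaves a single element $\pi=\Pi^{j_n}_{a_n}\cdots\Pi^{j_1}_{a_1}$ of $\mathbb C[S_k]$. Its product with the projector onto $\mathcal R\otimes\mathcal S$ is
$$
\frac{\dim\mathcal S}{k!}\sum_{\sigma\in S_k}\mathrm{tr}_{\mathcal S}(\sigma^{-1}\pi)\,\sigma .
$$
A permutation $\sigma$ produces one colour trace per cycle, each of order $N$. So $\sigma=1$ dominates, and its $k$ traces factorise. Normalising $\Phi$ to have unit two-point function on the fundamental line, we obtain at any 't Hooft coupling
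$$
\Big\langle\prod_{i=1}^nq_{a_i}\big(\Phi(t_i)\big)\Big\rangle_{\mathcal R}
=\sum_{j_1,\dots,j_n}\frac{\mathrm{tr}_{\mathcal S}\big(\Pi^{j_n}_{a_n}\cdots\Pi^{j_1}_{a_1}\big)}{\dim\mathcal S}\prod_{j=1}^k\Big\langle\prod_{i:\,j_i=j}\Phi(t_i)\Big\rangle_{\Box}+O(1/N). \tag{S8}
$$

For $n=2$ this gives the metric $\delta_{ab}\,k\,\mathrm{tr}_{\mathcal S}\Pi_a^j/\dim\mathcal S$. It is positive and independent of the coupling. So the $q_a$ form a basis, normalised as in (13) up to a common constant.

For $n=4$, any strand with a single insertion gives zero. The insertions must therefore lie either on one strand or in pairs on two strands. The first case contains $\Pi^j_d\Pi^j_c\Pi^j_b\Pi^j_a$, which vanishes for $a\ne b$. The second involves only two-point functions, which are fixed by conformal symmetry.

The four-point function with $a\ne b$ is thus independent of the coupling. By (S7) and the selection rule, so is the whole tensor $C^2_+$. It therefore equals its weak-coupling limit (14), and inserting (5), (8) and (9) into (13) gives (16).

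## References

[1] D. Artico, C. Meneghelli, M. Savi and R. Treilis, *New Exotic Operators in the Spectrum of Wilson Lines in General Representations*, arXiv:2606.07738.

[2] J. Polchinski and J. Sully, JHEP 10 (2011) 059, arXiv:1104.5077.

[3] M. Beccaria, S. Giombi and A. A. Tseytlin, J. Phys. A 55 (2022) 255401, arXiv:2202.00028.

[4] L. Michel, Phys. Rev. B 29 (1984) 2777.

[5] W. H. Pannell and A. Stergiou, arXiv:2302.14069; W. H. Pannell, arXiv:2408.15315.

[6] G. Cuomo, Z. Komargodski and A. Raviv-Moshe, Phys. Rev. Lett. 128 (2022) 021603, arXiv:2108.01117.

[7] S. Okubo and H. C. Myung, Hadronic J. 4 (1981) 199.

[8] C. Hertling and Yu. I. Manin, Int. Math. Res. Not. (1999) 277.

[9] H. B. Lawson and J. Simons, Ann. Math. 98 (1973) 427; P.-F. Leung, in *Harmonic Maps*, Lecture Notes in Math. 949 (Springer, 1982).

[10] J. Markdahl, J. Thunberg and J. Gonçalves, IEEE Trans. Autom. Control 63 (2018) 1664; T. Kajigaya, arXiv:2306.14098.

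[11] Y. Imamura, A. Sei and D. Yokoyama, arXiv:2406.19777.

[12] A. A. Kirillov, Electron. Res. Announc. Amer. Math. Soc. 6 (2000) 7; T. Hausel, Proc. Natl. Acad. Sci. 121 (2024) e2319341121.

[13] A. M. Perelomov and V. S. Popov, Izv. Akad. Nauk SSSR Ser. Mat. 32 (1968) 1368.

[14] A. Molev, M. Nazarov and G. Olshanskii, arXiv:hep-th/9409025.

[15] S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983 (Bologna, 1984) 115; M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987), Theorem III.7.

[16] O. Cornea, G. Lupton, J. Oprea and D. Tanré, *Lusternik–Schnirelmann Category* (AMS, 2003).
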